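\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\title[Least gradient problem: optimal conditions for existence]{Least gradient problem: optimal conditions for existence of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider domains in $\R^N$ whose mean curvature is positive almost everywhere. We determine the largest class of boundary data for which the least gradient problem is solvable and which is stable under cut-offs, addition of constants and changes of variables. It follows that all data in $W^{s,p}(\dO)$ admit a solution if and only if $sp\ge 2/3$ for $N=2$, and $sp\ge1$ for $N\ge3$. For $N\ge 3$, existence for $BV$ data can fail on a smooth strictly convex domain. On the plane we also characterise, for $sp<1$, the strictly convex domains on which all $W^{s,p}$ data admit a solution.
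\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain with trace operator $T$. The least gradient problem with datum $f\in L^1(\dO)$ is
\begin{equation}\label{lgp}
\inf\Big\{\int_\Omega|Du| :\ u\in BV(\Omega),\ Tu=f\Big\}.
\end{equation}
We write $\cT(\Omega)$ for the set of those $f$ for which the infimum is attained.

Sternberg, Williams and Ziemer \cite{SWZ} proved that $\cT(\Omega)$ contains the continuous functions, under a curvature condition which holds for strictly convex sets. Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose characteristic function is not in $\cT(\Omega)$; see also \cite{DS,G3}. G\'orny \cite{G1} proved that $BV(\dO)\subset\cT(\Omega)$ for strictly convex planar $C^1$ domains. He later treated almost everywhere continuous data in all dimensions \cite{G2}.

The closest work to ours is that of Meyer \cite{Mey}, which covers many integrands of linear growth. For $C^2$ domains of uniformly positive mean curvature it shows that $\cT(\Omega)$ contains $BV(\dO)$, answering a question from \cite{GM}, and contains $W^{s,p}(\dO)$ when $sp\ge2$. Meyer leaves the optimal range open, and remarks that the construction of \cite{ST} seems limited to $W^{s,1}$ with $s<2/3$. Finally, Kline \cite{Kli} showed that $\cT(\Omega)$ is not stable under multiplication by cut-off functions, even on the disc. Thus a local condition on $f$ can only describe the part of $\cT(\Omega)$ which survives localisation.

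Our main result describes this part exactly, if we also ask for invariance under changes of variables. Throughout, $d=N-1$ and $H$ is the sum of the principal curvatures of $\dO$, positive for a ball.

\begin{dfn}\label{def:tame}
A measurable set $F\subset\R^d$ is \emph{sparse} at $y$ if there are radii $r_k\to0$ and Lipschitz functions $w_k$ such that
\[
\fint_{B(y,r_k)}\big(w_k^2+r_k^2|\nabla w_k|^2\big)\to0,\qquad \frac{|F\cap B(y,r_k)\cap\{w_k<1\}|}{r_k^{d+2}}\to0 .
\]
This notion is invariant under bi-Lipschitz maps, so it makes sense on $\dO$. A function $f\in L^1(\dO)$ is \emph{tame} if for a.e. $x$ and every $\eps>0$ each of the sets $\{f<f(x)-\eps\}$ and $\{f>f(x)+\eps\}$ is sparse at $x$.
\end{dfn}

In words, along some sequence of scales $F$ has measure $o(r^{d+2})$ outside a set of vanishing relative capacity. For $d=1$ the condition is simply $\liminf_{r\to0}r^{-3}|F\cap B(y,r)|=0$.

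\begin{thm}\label{thm:main}
Let $\Omega$ be of class $C^2$ with $H>0$ a.e. For $f\in L^1(\dO)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is tame;
\item[(b)] $\zeta\cdot(f\circ\Phi-c)\in\cT(\Omega)$ for all $c\in\R$, all $0\le\zeta\in C^2(\dO)$ and all $C^2$ diffeomorphisms $\Phi$ of $\dO$.
\end{enumerate}
\end{thm}

The two implications are proved in Sections \ref{sec:ex} and \ref{sec:non}. In Section \ref{sec:sob} we deduce the exact Sobolev range, endpoints included. Below $0<s\le1$, $1\le p<\infty$, and
\[
\tau_2=\tfrac23,\qquad \tau_N=1\quad\text{for }N\ge3 .
\]

\begin{thm}\label{thm:sob}
Let $\Omega$ be of class $C^2$ with $H>0$ a.e. Then $W^{s,p}(\dO)\subset\cT(\Omega)$ if and only if $sp\ge\tau_N$.
\end{thm}

In particular every datum in $H^{1/2}(\dO)$ admits a solution. The assumption on the curvature is optimal as well.

\begin{thm}\label{thm:dom}
Let $\Omega$ be of class $C^\infty$ and let $sp<\min(2,N-1)$. Then $W^{s,p}(\dO)\subset\cT(\Omega)$ if and only if $sp\ge\tau_N$ and $H>0$ a.e. If $N\ge3$, then $BV(\dO)\subset\cT(\Omega)$ if and only if $H>0$ a.e.
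\end{thm}

As a consequence, the theorem of \cite{G1} is false in every dimension $N\ge3$, even for smooth strictly convex domains (Example \ref{ex:convex}).

The last section returns to arbitrary strictly convex planar domains, with no smoothness assumed. Let $\mu$ be the curvature measure of $\dO$, and let $I(x,r)$ be the closed arc of length $2r$ centred at $x$.

\begin{thm}\label{thm:plane}
Let $\Omega\subset\R^2$ be strictly convex and let $sp<1$. Then $W^{s,p}(\dO)\subset\cT(\Omega)$ if and only if
\begin{equation}\label{wiener}
W(x):=\int_0^1\frac{\mu(I(x,r))^{2(1-sp)}}{r^{1+sp}}\,dr=\infty\qquad\text{for a.e. }x\in\dO .
\end{equation}
\end{thm}

In that section we also prove a planar version of Theorem \ref{thm:main} without changes of variables, in which the sharp constant $H^2/48$ appears (Theorem \ref{thm:const}). We do not describe the remaining, nonlocal, part of $\cT(\Omega)$. For $sp\ge\min(2,N-1)$ we do not classify the domains on which $H$ vanishes on a set of positive measure.

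\section{Preliminaries}

We use the standard theory of sets of finite perimeter, see \cite{AFP,EG,Giu}. The surface measure on $\dO$ is $\sigma$ and the outer normal is $\nu$. If $A\subset\Omega$ has finite perimeter, then $TA\subset\dO$ is the set defined by $\chi_{TA}=T\chi_A$. By the Gauss--Green formula, for every unit vector $e$,
\begin{equation}\label{gg}
P(A,\Omega)\ge\int_{TA}\nu\cdot e\,d\sigma .
\end{equation}

\subsection{The relaxed problem}

The functional
\[
\cF_f(u)=\int_\Omega|Du|+\int_{\dO}|Tu-f|\,d\sigma
\]
attains its minimum $\mathfrak m(f)$ on $BV(\Omega)$, and $\mathfrak m(f)$ equals the infimum in \eqref{lgp}; see \cite{MRL,GM}. Hence the solutions of \eqref{lgp} are exactly the minimisers of $\cF_f$ with $Tu=f$. We call $A\subset\Omega$ a \emph{minimiser for} $E\subset\dO$ if $\chi_A$ minimises $\cF_{\chi_E}$. If also $TA=E$, we call $A$ a \emph{solution for} $E$. The next two lemmas are standard.

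\begin{lem}\label{lem:level}
If $u$ minimises $\cF_f$, then for a.e. $t$ the set $A_t=\{u>t\}$ is a minimiser for $E_t=\{f>t\}$, and $TA_t=\{Tu>t\}$.
\end{lem}

\begin{proof}
The last claim holds because the trace is an approximate limit. The map $\mathfrak m$ is a continuous seminorm on $L^1(\dO)$ which vanishes on constants. By the Hahn--Banach theorem there is $g\in L^\infty(\dO)$ with $\int gf=\mathfrak m(f)$ and $\int gf'\le\mathfrak m(f')$ for all $f'$. In particular $\int g=0$. By the coarea formula,
\[
\mathfrak m(f)=\int_\R\cF_{\chi_{E_t}}(\chi_{A_t})\,dt\ge\int_\R\mathfrak m(\chi_{E_t})\,dt\ge\int_\R\int_{E_t}g\,d\sigma\,dt=\mathfrak m(f).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:conf}
If $A$ is a solution for a set $E\subset B(x^*,\rho)$, then the support of $\chi_A$ lies in $B(x^*,C\rho)$, where $C=C(\Omega)$.
\end{lem}

\begin{proof}
Comparison with the empty set gives $P(A,\R^N)\le2\sigma(E)\le C\rho^d$, so $|A|\le C\rho^N$. Let $x$ be in the support and put $v(r)=|A\cap B(x,r)|>0$. For a.e. $r<|x-x^*|-\rho$, comparison with $A\setminus B(x,r)$ gives $P(A\cap B(x,r),\R^N)\le2v'(r)$. By the isoperimetric inequality $v(r)\ge cr^N$ for these $r$. Hence $|x-x^*|\le C\rho$.
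\end{proof}

\subsection{Boundary coordinates}

We write $x=(y,x_N)$. A \emph{chart} is a cylinder $\mathcal C=U\times(-a,a)$, in suitable orthogonal coordinates, in which $\Omega=\{x_N>\psi(y)\}$ for a Lipschitz function $\psi$ with $|\psi|<a/2$. Here $U\subset\R^d$ is a ball, and we identify it with the graph of $\psi$. For $C^2$ domains we only use charts with $|\nabla\psi|\le1$ and $D^2\psi$ bounded.

If $\Omega$ is $C^2$ or convex, then a.e. $x\in\dO$ is the origin of a chart in which
\begin{equation}\label{alex}
\nabla\psi(y)=\mathcal Qy+o(|y|)\quad\text{as }y\to0,\qquad H(x)=\operatorname{tr}\mathcal Q,
\end{equation}
with a symmetric matrix $\mathcal Q$. For convex sets this is Alexandrov's theorem (see \cite{Sch}), and it defines $H$.

\section{Existence of solutions}\label{sec:ex}

All our existence results follow from a quantitative form of the classical comparison with barriers. It allows the base of the barrier to stick out of $E$.

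\begin{lem}\label{lem:key}
Let $A$ be a minimiser for $E$, let $G\subset\Omega$ have finite perimeter, and let $|e|=1$. Then
\[
\int_{TG\setminus TA}(1-\nu\cdot e)\,d\sigma\le2\sigma(TG\setminus E)+P(G,\Omega)-\int_{TG}\nu\cdot e\,d\sigma .
\]
\end{lem}

\begin{proof}
Put $X=TG\setminus TA$. We compare $A$ with $A\cup G$ and use submodularity of the perimeter:
\begin{align*}
0&\le P(A\cup G,\Omega)-P(A,\Omega)+\sigma(X\setminus E)-\sigma(X\cap E)\\
&\le P(G,\Omega)-P(A\cap G,\Omega)+2\sigma(X\setminus E)-\sigma(X).
\end{align*}
By \eqref{gg}, $P(A\cap G,\Omega)\ge\int_{TG}\nu\cdot e\,d\sigma-\int_X\nu\cdot e\,d\sigma$. This gives the claim.
\end{proof}

\begin{rem}
Let $\Omega$ be strictly convex and let $G=\Omega\cap\{x\cdot e>a\}$ be a cap. The last two terms in Lemma \ref{lem:key} cancel, and $\nu\ne e$ a.e. So $TG\subset E$ implies $TG\subset TA$ up to a null set. With Lemma \ref{lem:level}, this recovers existence for a.e. continuous data \cite{G2}, and hence the theorem of \cite{G1}.
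\end{rem}

\begin{prop}\label{prop:point}
Let $A$ be a minimiser for $E$. Suppose that \eqref{alex} holds at $x$ with $H(x)>0$, and that $\dO\setminus E$ is sparse at $x$. Then $TA$ does not have density zero at $x$.
\end{prop}

\begin{proof}
Suppose that it does. Take $r=r_k$ and $w=w_k$ from Definition \ref{def:tame}, truncated so that $0\le w\le1$. Let $B_r=B(0,r)$, $c=H(x)/(2d)$ and
\[
v(y)=c\,(r^2-|y|^2)_+(1-w(y)),\qquad G=\{\psi<x_N<\psi+v\}.
\]
Since $v$ is Lipschitz, $TG=\{v>0\}=B_r\cap\{w<1\}$ up to a null set. Hence $\sigma(TG\setminus E)=o(r^{d+2})$. Lemma \ref{lem:key} with $e=-e_N$ gives
\[
\int_{\{v>0\}\setminus TA}\big(\sqrt{1+|\nabla\psi|^2}-1\big)\,dy\le o(r^{d+2})+\frac12\int_{B_r}|\nabla\psi+\nabla v|^2dy .
\]
The domain of integration on the left is $B_r$ minus a set of measure $o(r^d)$. Moreover
\[
\int_{B_r}|\nabla v+2cy|^2\le Cr^2\int_{B_r}(w^2+r^2|\nabla w|^2)=o(r^{d+2}).
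\]
We divide by $r^{d+2}$, use \eqref{alex} and let $k\to\infty$. Since $\operatorname{tr}\mathcal Q=2cd$, we get
\[
\int_{B_1}|\mathcal Qy|^2\le\int_{B_1}|\mathcal Qy-2cy|^2=\int_{B_1}|\mathcal Qy|^2-4c^2\int_{B_1}|y|^2,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:ex}
Let $\Omega$ be $C^2$ or convex, with $H>0$ a.e., and let $f$ be tame. Then every minimiser $u$ of $\cF_f$ satisfies $Tu=f$. In particular $f\in\cT(\Omega)$.
\end{thm}

\begin{proof}
Suppose not. After changing signs, we may assume that $\sigma(\{Tu<f\})>0$. Then there is a level $t$ as in Lemma \ref{lem:level} with $\sigma(E_t\setminus TA_t)>0$. At a.e. point $x$ of $E_t\setminus TA_t$ the set $TA_t$ has density zero. Also $\dO\setminus E_t=\{f\le t\}$ is sparse at a.e. such point, because $f(x)>t$. This contradicts Proposition \ref{prop:point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (a)$\Rightarrow$(b)]
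Tameness is preserved by diffeomorphisms and by adding constants. Let $\zeta\ge0$ be continuous and put $\eps'=\eps/(2+2\max\zeta)$. In a neighbourhood of $x$ we have
\begin{equation}\label{cut}
\{\pm(\zeta f-\zeta(x)f(x))>\eps\}\subset\{\pm(f-f(x))>\eps'\}.
\end{equation}
So multiplication by $\zeta$ also preserves tameness, and Theorem \ref{thm:ex} applies.
\end{proof}

\section{Nonexistence of solutions}\label{sec:non}

In this section $\Omega$ is any $C^2$ domain and we work in a fixed chart. For $F\subset\R^d$ and $0<\beta<1$ let
\[
V_\beta(F;y,r)=\inf_w|F\cap B(y,r)\cap\{w<1\}|,
\]
where $w$ runs over Lipschitz functions with $\fint_{B(y,r)}(w^2+r^2|\nabla w|^2)\le\beta$. As an infimum of continuous functions, $V_\beta$ is upper semicontinuous in $y$.

\begin{prop}\label{prop:non}
For $\alpha\ge0$, $0<\beta<1$ and $L\ge1$ there is $M=M(N,\alpha,\beta,L)$ with the following property. Let $f\in L^1(\dO)$ and $F=U\cap\{f\le0\}$. Let $K\subset U\cap\{f>0\}$ be compact with $|K|>0$. Suppose that, for some $r_0>0$, all $y\in K$ and all $r\le r_0$,
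\begin{equation}\label{thick}
H\le Lr^\alpha\ \text{ on }B(y,r),\qquad V_\beta(F;y,r)\ge Mr^{d+2+2\alpha}.
\end{equation}
Then $\zeta f\notin\cT(\Omega)$ for some $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$.
\end{prop}

We show that a solution which is thin over $K$ at one scale stays thin at all smaller scales, and so cannot have trace $1$ on $K$. This resembles the nondegeneracy lemma of Alt and Caffarelli \cite{AC}. The tools are De Giorgi's excess, Lipschitz truncation and a capacitary Poincar\'e inequality. Put
\[
h(x)=x_N-\psi(y),\qquad \gamma=\tfrac12\,8^{-2-\alpha},\qquad \delta(r)=\frac{4L}{\gamma}\,r^{2+\alpha}.
\]

\begin{lem}\label{lem:decay}
There are $\theta\in(0,\frac1{12})$ and $M$, depending only on $N,\alpha,\beta,L$, such that under \eqref{thick} the following holds for some $r_1>0$. Let $A$ be a solution for a set $E\subset U\setminus F$, and let the support $S$ of $\chi_A$ be contained in $\mathcal C$. Let $y_0\in K$, $r\le r_1$ and $B_r=B(y_0,r)$. Suppose that $\operatorname{dist}(\cdot,K)<\theta r$ on $B_r$ and that $h\le\delta(r)$ on $S\cap(B_r\times\R)$. Then $h\le\delta(r/8)$ on $S\cap(B_{r/8}\times\R)$.
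\end{lem}

\begin{proof}
Write $\delta=\delta(r)$ and $B=B_{r/2}$. Then $\delta(r/8)=2\gamma\delta$, and $H\le\gamma\delta/(4r^2)$ on $B_r$. Let $\Sigma=\partial^*A\cap\Omega$, with outer normal $n$, and let $Z=\nabla h/|\nabla h|$. The constants $C$ depend only on $N$. The radius $r_1$ may depend on all the data in \eqref{thick} and on the chart, but not on $A$, $E$ or $y_0$.

1. We first prove the excess bound
\begin{equation}\label{excess}
\int_{\Sigma\cap(B\times\R)}|n-Z|^2\,d\cH^d\le C\delta^2r^{d-2}.
\end{equation}
Take a smooth $\phi\ge0$ with $\phi=0$ on $B$, $\phi=2$ outside $B_{3r/4}$, and $|D^j\phi|\le Cr^{-j}$ for $j=1,2$. For small $\eta>0$ let
\[
g=\psi+\delta\phi+\eta,\qquad Z_g=\frac{(-\nabla g,1)}{\sqrt{1+|\nabla g|^2}},\qquad O=\{y\in B_r,\ x_N>g(y)\}.
\]
For small $r$ we have
\[
-\operatorname{div}Z_g\le H+C\|D^2\psi\|_\infty\,\delta/r+C\delta/r^2\le C\delta/r^2 .
\]
The set $A\cap O$ is compactly contained in $\Omega\cap(B_r\times\R)$ and has measure at most $C\delta r^d$. Let $\Gamma$ be the part of the graph of $g$ over $B_r$ on which $A$ has density one. For a.e. $\eta$, comparison with $A\setminus O$ gives $\cH^d(\Sigma\cap O)\le\cH^d(\Gamma)$, and the Gauss--Green formula gives
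\[
\int_{\Sigma\cap O}n\cdot Z_g\,d\cH^d-\cH^d(\Gamma)=\int_{A\cap O}\operatorname{div}Z_g\ge-C\delta^2r^{d-2}.
\]
Hence $\int_{\Sigma\cap O}(1-n\cdot Z_g)\le C\delta^2r^{d-2}$. Over $B$ we have $Z_g=Z$, so \eqref{excess} follows as $\eta\to0$.

2. Next we replace $A$ by a function. Let $A^\flat\subset B\times\R$ be the union of $B\times(-\infty,0]$ and the image of $A\cap(B\times\R)$ under $x\mapsto(y,h(x))$. Let $n^\flat$ be its outer normal, and define a measure on $B$ by
\[
\xi(D)=\int_{\partial^*A^\flat\cap(D\times\R)}(1-n^\flat\cdot e_N)\,d\cH^d=P(A^\flat,D\times\R)-|D| .
\]
On the image of $\Sigma$ we have $|n^\flat-e_N|\le C|n-Z|$, and on the rest of $\partial^*A^\flat$ we have $n^\flat=e_N$. So $\xi(B)\le C\delta^2r^{d-2}$.

Let $v(y)\in[0,\delta]$ be the length of the vertical section of $A$ over $y$. Vertical rearrangement does not increase the perimeter \cite[Lemma 14.7]{Giu}. Thus $v\in BV(B)$ and
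\begin{equation}\label{rearr}
\int_D\sqrt{1+|Dv|^2}\le|D|+\xi(D)\qquad\text{for Borel }D\subset B.
\end{equation}
Almost every vertical section of $A^\flat$ has at least one boundary point, and the integral of the number of these points is at most $|B|+\xi(B)$. So, outside a set of measure at most $\xi(B)$, the section is $(-\infty,v(y))$. Almost every such $y$ with $v(y)>0$ lies in $TA=E$. Therefore
\begin{equation}\label{holes}
|F\cap B\cap\{v>0\}|\le\xi(B).
\end{equation}
For a ball $D\subset B$ and a.e. $a'>0$, the Gauss--Green formula gives
\[
P(A^\flat,D\times(a',\infty))\le\xi(D)+|\{y\in D:(y,a')\in A^\flat\}|.
\]
Averaging over $a'\in(0,a)$, we obtain
\begin{equation}\label{area}
\cH^d\big(\Sigma\cap\{y\in D,\ h>a\}\big)\le C\xi(B)+\frac Ca\int_Dv .
\end{equation}

Let $Y\subset B$ be the set where the maximal function of $\xi$ exceeds $1$, so that $|Y|\le C\xi(B)$. By \eqref{rearr}, the maximal function of $|Dv|$ is at most $2$ on $B\setminus Y$. Hence $v$ agrees a.e. on $B\setminus Y$ with a $C$-Lipschitz function $\tilde v:B\to[0,\delta]$; see \cite[Section 6.6]{EG}. Almost everywhere on $B\setminus Y$ we have $|\nabla\tilde v|^2\le C(\sqrt{1+|\nabla v|^2}-1)$. Now \eqref{rearr} and \eqref{holes} give
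\begin{equation}\label{lip}
|\{\tilde v\ne v\}|+\int_B|\nabla\tilde v|^2+|F\cap B\cap\{\tilde v>0\}|\le C_0\delta^2r^{d-2},
\end{equation}
with $C_0=C_0(N)$.

3. We show that $v$ is small on average. The number $\theta$ will be fixed in step 4, independently of $M$. Put $\rho=2\theta r$ and choose
\[
M>C_0(4L/\gamma)^2(2\theta)^{-d-2-2\alpha}.
\]
Let $z\in K\cap B_{r/3}$, and let $m$ be the mean of $\tilde v$ on $B'=B(z,\rho)\subset B$. If $m>0$, then $w=1-\tilde v/m$ satisfies $\{w<1\}=\{\tilde v>0\}$. By \eqref{lip} and \eqref{thick}, $w$ cannot be admissible in the definition of $V_\beta(F;z,\rho)$. Since $w$ has mean zero, the Poincar\'e inequality gives $\beta m^2\le C\rho^2\fint_{B'}|\nabla\tilde v|^2$. Hence
\[
\int_{B'}\tilde v^2\le C\beta^{-1}\rho^2\int_{B'}|\nabla\tilde v|^2,
\]
and this also holds if $m=0$. Let $z$ run over a maximal $\theta r$-separated subset of $K\cap B_{r/3}$. The balls $B'$ then cover $B_{r/4}$ with bounded overlap. Summing and using \eqref{lip}, we get
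\[
\int_{B_{r/4}}v\le C\delta r^d\big(\theta\beta^{-1/2}+\delta^2/r^2\big).
\]
By \eqref{area},
\begin{equation}\label{small}
\cH^d\big(\Sigma\cap\{y\in B_{r/4},\ h>\gamma\delta/2\}\big)\le C\gamma^{-1}r^d\big(\theta\beta^{-1/2}+\delta^2/r^2\big).
\end{equation}

4. Suppose that $h(x_1)>2\gamma\delta$ for some $x_1\in S\cap(B_{r/8}\times\R)$. We may take $x_1$ to be the highest point of $S$ on its vertical line, and then $x_1\in\overline\Sigma\cap\Omega$. On $B(x_1,r/8)$ let
\[
q=h-\gamma\delta+\gamma\delta\,|x-x_1|^2/r^2 .
\]
Then $q\le\delta$ on $\Sigma$, and $h>\gamma\delta/2$ wherever $q\ge0$.

Let $\Delta_\Sigma$ denote the trace of the Hessian on the tangent plane of $\Sigma$, and regard $\psi$ as a function of $x$. The trace of $D^2\psi$ on $Z^\perp$ equals $|\nabla h|H\le\gamma\delta/(2r^2)$. The angle between the planes $Z^\perp$ and $n^\perp$ is at most $C|\nabla^\Sigma h|$, and $|\nabla^\Sigma h|\le|\nabla^\Sigma q|+\gamma\delta/r$. So, with $C_1=C\|D^2\psi\|_\infty$ and $r$ small,
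\[
\Delta_\Sigma q\ge\frac{2d\gamma\delta}{r^2}-\frac{\gamma\delta}{2r^2}-C_1|\nabla^\Sigma h|\ge\frac{\gamma\delta}{r^2}-C_1|\nabla^\Sigma q| .
\]
Where $q>0$ it follows, again for small $r$, that
\[
\tfrac13\Delta_\Sigma(q^3)\ge q\big(|\nabla^\Sigma q|^2+q\Delta_\Sigma q\big)\ge q^2\Big(\frac{\gamma\delta}{r^2}-\frac{C_1^2q}4\Big)\ge0 .
\]
Thus $q_+^3$ is a $C^2$ function which is subharmonic on $\Sigma$ and vanishes near $\dO$. The minimal boundary $\Sigma$ is stationary in $\Omega$ and has density at least one at $x_1$. The mean value inequality \cite[\S17]{Sim} and \eqref{small} give
\[
(\gamma\delta)^3\le q(x_1)^3\le\frac C{r^d}\int_{\Sigma\cap B(x_1,r/8)}q_+^3\,d\cH^d\le C\delta^3\gamma^{-1}\big(\theta\beta^{-1/2}+\delta^2/r^2\big).
\]
This is false if $\theta=\theta(N,\alpha,\beta)$ and $r_1$ are small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:non}]
By the Lebesgue density theorem there are $r_2\le r_1$ and a set $K'\subset K$ of positive measure such that $\operatorname{dist}(\cdot,K)<\theta r$ on $B(y,r)$ for all $y\in K'$ and $r\le r_2$. Let $y^*$ be a density point of $K'$. By Lemma \ref{lem:conf} there is $\rho>0$ such that every solution for a subset of $B(y^*,\rho)$ is supported in $\mathcal C\cap\{h\le\delta(r_2)\}$. Take a cut-off function $\zeta\in C_c^\infty(B(y^*,\rho))$ equal to $1$ near $y^*$.

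Suppose that $\zeta f\in\cT(\Omega)$. By Lemma \ref{lem:level} there is a small $t>0$ such that $E=\{\zeta f>t\}$ has a solution $A$ and $|E\cap K'|>0$. Clearly $E\subset B(y^*,\rho)\setminus F$. We iterate Lemma \ref{lem:decay}. For $x\in K'$ and $r=8^{-k}r_2$ it gives
\[
|A\cap B(x,r)|\le Cr^d\delta(r)=o(r^N).
\]
So $|TA\cap K'|=0$, which contradicts $TA=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (b)$\Rightarrow$(a)]
If a set $F$ is not sparse at $y$, then there is a rational $\beta\in(0,1)$ with $V_\beta(F;y,r)\ge\beta r^{d+2}$ for all $r\le\beta$. Suppose that $f$ is not tame. After possibly replacing $f$ by $-f$, we find a chart and rationals $c,\beta$ for which
\[
K_0=\{y\in U:\ f(y)>c,\ \ V_\beta(\{f\le c\};y,r)\ge\beta r^{d+2}\text{ for all }r\le\beta\}
\]
has positive measure. Let $M$ correspond to $\alpha=0$, $\beta$ and $L=1+\max|H|$. Choose $\lambda\ge1$ with $\beta\lambda^2\ge M$, and a density point $y^*$ of $K_0$.

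Let $\Phi$ be a diffeomorphism which equals $y^*+\lambda(y-y^*)$ near $y^*$ and is the identity outside a compact subset of $U$. For $y\in\Phi^{-1}(K_0)$ near $y^*$ and small $r$,
\[
V_\beta(\{f\circ\Phi\le c\};y,r)=\lambda^{-d}\,V_\beta(\{f\le c\};\Phi(y),\lambda r)\ge Mr^{d+2}.
\]
Proposition \ref{prop:non}, applied to $f\circ\Phi-c$, shows that (b) fails.
\end{proof}

\section{Sobolev and BV boundary data}\label{sec:sob}

For a cube $Q$ we write $f_Q$ for the mean of $f$ on $Q$, and
\[
a(Q)=\fint_Q\fint_Q|f(y)-f(z)|^p\,dy\,dz .
\]
Then $\fint_Q|f-f_Q|^p\le a(Q)$, and $|f_{Q'}-f_Q|\le2^da(Q)^{1/p}$ for each dyadic child $Q'$ of $Q$.

\begin{prop}\label{prop:tame}
Functions in $BV(\dO)$, and functions in $W^{s,p}(\dO)$ with $sp\ge\tau_N$, are tame.
\end{prop}

\begin{proof}
We work in $\R^d$ and write $\tau=\tau_N$. After lowering $s$, two cases remain: $sp=\tau$ with $s<1$, and $f\in BV$ with $d\ge2$. We begin with the first.

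1. Let $Q_0$ be the cube of side $r=2^{-j}$ centred at $x$. The functions
\[
g_i(y)=\int_{|z-y|<1/i}\frac{|f(y)-f(z)|^p}{|y-z|^{d+\tau}}\,dz
\]
are integrable and decrease to zero a.e. Let $x$ be a Lebesgue point of $f$ and of all $g_i$, with $g_i(x)\to0$. For the dyadic subcubes of $Q_0$ of any given side $\ell$ we then have
\begin{equation}\label{osc}
\sum_{\ell(Q)=\ell}\ell^{d-\tau}a(Q)\le\omega r^d,
\end{equation}
where $\omega=\omega(r)\to0$ does not depend on $\ell$.

2. Fix $\eps>0$ and a small $\eta>0$. Let $\delta=r^{2/\tau}$, so $\delta=r^3$ for $d=1$ and $\delta=r^2$ for $d\ge2$. Call a dyadic subcube of side $\ell\in[\delta,r]$ \emph{bad} if $a(Q)>\eta^p(\delta/\ell)^{1/6}$. Put $k=\max(d-2,0)$. The exponent $k-d+\tau$ equals $-1/3$ for $d=1$ and $-1$ for $d\ge2$. So \eqref{osc} gives
\[
\sum_{Q\text{ bad}}\ell(Q)^k\le\eta^{-p}\omega r^d\sum_\ell\ell^{k-d+\tau}(\ell/\delta)^{1/6}\le C\eta^{-p}\omega r^k .
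\]
If $d=1$, there are no bad cubes for small $r$, and we set $w=0$. If $d\ge2$, let $w$ be the maximum, over the bad cubes $Q$, of standard cut-off functions equal to $1$ on $Q$ and to $0$ outside $2Q$. In both cases $\int(w^2+r^2|\nabla w|^2)=o(r^d)$.

3. Let $Q$ have side $\delta$ and lie in no bad cube. Summing along the chain of its ancestors gives $|f_Q-f_{Q_0}|\le C\eta$. So $|f_Q-f(x)|\le\eps/2$ if $\eta$ and $r$ are small. By Chebyshev's inequality and \eqref{osc},
\[
|Q_0\cap\{|f-f(x)|>\eps\}\cap\{w<1\}|\le(2/\eps)^p\sum_{\ell(Q)=\delta}\delta^da(Q)\le(2/\eps)^p\omega r^{d+2}.
\]
Hence $\{|f-f(x)|>\eps\}$ is sparse at $x$.

4. Let $f\in BV$ and $d\ge2$. Let $x$ be a Lebesgue point of $f$ and $\nabla f$ at which $D^sf$ has density zero. The function $\tilde f=(|f-f(x)|-\eps)_+$ satisfies
\[
|D\tilde f|(Q_0)\le|D^sf|(Q_0)+\int_{Q_0\cap\{|f-f(x)|>\eps\}}|\nabla f|=o(r^d).
\]
By the Poincar\'e inequality, \eqref{osc} holds for $\tilde f$ with $p=\tau=1$. Steps 2 and 3 then show that $\{|f-f(x)|>2\eps\}$ is sparse at $x$.
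\end{proof}

Our counterexamples are superpositions of periodic arrays of small holes. Their spacing is close to the critical one in the homogenisation of perforated domains \cite{CM}.

\begin{prop}\label{prop:holes}
Let $\Omega$ be of class $C^2$ and let $\alpha\ge0$. Suppose that the first condition in \eqref{thick} holds on a compact set $K_0\subset U$ of positive measure, and that
\[
sp<\frac{2+2\alpha}{3+2\alpha}\quad(N=2),\qquad sp<\frac{2+2\alpha}{2+\alpha}\quad(N\ge3).
\]
Then some bounded function in $W^{s,p}(\dO)$ does not belong to $\cT(\Omega)$.
\end{prop}

\begin{proof}
1. Choose $m\in(0,2+2\alpha)$ close to $2+2\alpha$, and $\kappa\in(\max(d-2,0),d)$ close to the left endpoint. By assumption we can do this so that $b=1+m(\kappa+2)/(2d)$ satisfies $bsp<m$. Put
\[
r_k=2^{-k},\qquad \ell_k=r_k^{1+m\kappa/(2d)},\qquad \rho_k=r_k^b .
\]
Then $(\rho_k/\ell_k)^d=r_k^m$ and $(\ell_k/\rho_k)^\kappa\ell_k^2=r_k^2$.

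Let $F_k$ be the union of the balls of radius $\rho_k$ centred at the points of $\ell_k\mathbb Z^d$. Let $\phi_k=(1-\operatorname{dist}(\cdot,F_k)/\rho_k)_+$. Interpolation between $L^p$ and $W^{1,p}$ gives
\[
\|\phi_k\|_{W^{s,p}(U)}\le Cr_k^{m/p}\rho_k^{-s},
\]
which is summable. So $f=(1-\sum_{k\ge k_0}\phi_k)_+$ belongs to $W^{s,p}(U)$, and it vanishes on $F_k$ for $k\ge k_0$. We extend it by zero. For large $k_0$ the set $K_0\cap\{f=1\}$ contains a compact set $K$ of positive measure.

2. We check the second condition in \eqref{thick}. Let $Q$ be a cube of side $\ell_k$ centred at a lattice point, and let $B$ be the concentric ball of radius $\rho_k$. The H\"older and Sobolev--Poincar\'e inequalities with exponent $2d/\kappa$, applied to $w-w_Q$, give
\[
\fint_Bw^2\le2\fint_Qw^2+C\Big(\frac{\ell_k}{\rho_k}\Big)^{\kappa}\ell_k^2\fint_Q|\nabla w|^2\le C\fint_Q(w^2+r_k^2|\nabla w|^2).
\]
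Let $r_k\le r<2r_k$ with $k$ large. The lattice cubes contained in $B(y,r)$ fill at least half of it. If $w$ is admissible for $V_\beta$, then the mean of $w^2$ over the corresponding balls is at most $C\beta$. Fix $\beta$ with $C\beta\le1/2$. Then $w<1$ on at least half of the volume of these balls, so $V_\beta(F_k;y,r)\ge cr^{d+m}$. This exceeds $Mr^{d+2+2\alpha}$ for small $r$. By Proposition \ref{prop:non}, some $\zeta f$ is the required function.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sob} and \ref{thm:dom}]
All the inclusions follow from Proposition \ref{prop:tame} and Theorem \ref{thm:ex}. Proposition \ref{prop:holes} with $\alpha=0$ shows that $sp\ge\tau_N$ is necessary on every $C^2$ domain.

Now let $\Omega$ be smooth with $\sigma(\{H\le0\})>0$. If $H<0$ somewhere, let $K_0$ be a small closed ball in $\{H<0\}$. Otherwise $\{H=0\}$ has positive measure, and all derivatives of $H$ vanish a.e. on it. In that case let $K_0$ be a compact set of such points, of positive measure. By Taylor's formula, Proposition \ref{prop:holes} applies for every $\alpha$. Taking $\alpha$ large covers all $sp<\min(2,N-1)$. For $N\ge3$ this includes $W^{1,1}(\dO)\subset BV(\dO)$.
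\end{proof}

\begin{ex}\label{ex:convex}
Let $X\subset[1,2]$ be a fat Cantor set. Take $\Psi\in C^\infty(\R)$ with $\Psi(0)=\Psi'(0)=0$, such that $\Psi''\ge0$ vanishes exactly on $X$. The sets $\Omega_c=\{\sum_i\Psi(x_i)<c\}$, $c>0$, are bounded, smooth and strictly convex. By the coarea formula, $\partial\Omega_c\cap X^N$ has positive surface measure for some $c$. On this set $H=0$. If $N\ge3$, then for each $p<2$ there is a datum in $W^{1,p}(\partial\Omega_c)$ for which \eqref{lgp} has no solution.
\end{ex}

\section{Strictly convex domains on the plane}

Let $\Omega\subset\R^2$ be strictly convex. We parametrise $\dO$ by arclength and write $|\cdot|$ for $\sigma$. The tangent angle $\varphi$ is increasing, with $\mu=d\varphi$ and $H=\varphi'$ a.e. For a closed arc $J$ with $\mu(J)\le1$, let $G_J$ be the cap cut off by its chord, and let $\varphi_J$ be the direction of that chord. The arc is longer than the chord by
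\[
D(J)=\int_J\big(1-\cos(\varphi-\varphi_J)\big)\le|J|\big(1-\cos\tfrac{\mu(J)}2\big)\le\tfrac18|J|\mu(J)^2 .
\]
If $A$ is a minimiser for $E$, then Lemma \ref{lem:key} with $G=G_J$ reads
\begin{equation}\label{key2}
\int_{J\setminus TA}\big(1-\cos(\varphi-\varphi_J)\big)\le2|J\setminus E| .
\end{equation}
The next lemma is a converse. It plays the role of the comparisons of trapezoids in \cite{ST,G1,Kli}.

\begin{lem}\label{lem:arc}
Let $I_0$ be a closed arc with $\mu(I_0)\le1$, and suppose that $E\subset I_0$ has a solution $A$. Then a.e. point of $E$ lies in a nondegenerate arc $J\subset I_0$ with
\[
(1+\cos\mu(J))\,|J\setminus E|\le D(J).
\]
\end{lem}

\begin{proof}
By submodularity and \eqref{gg}, $A\cap G_{I_0}$ is also a solution. So we may assume that $A\subset G_{I_0}$. The minimal boundary $\partial A\cap\Omega$ is a locally finite union of disjoint chords (see \cite[Section 3]{G1}). They cut off subarcs of $I_0$, any two of which are nested or do not overlap. Their lengths are summable, so each lies in a maximal one. Denote the maximal arcs by $J_i$.

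The set $\Omega\setminus\bigcup_i\overline{G_{J_i}}$ is convex, misses $\partial A$ and contains $\Omega\setminus\overline{G_{I_0}}$. Hence it misses $A$. So $A$ is the union of the sets $A_i=A\cap G_{J_i}$, and $P(A,\Omega)=\sum_iP(A_i,\Omega)$. It follows that the $J_i$ cover almost all of $E$ and that $TA_i=E\cap J_i$.

Let $J=J_i$. We compare $A$ with $A\setminus A_i$ and then apply \eqref{gg} to $G_J\setminus A$:
\begin{align*}
|J\cap E|\ge P(A_i,\Omega)&=|J|-D(J)+P(G_J\setminus A,\Omega)\\
&\ge|J|-D(J)+\cos\mu(J)\,|J\setminus E| .\qedhere
\end{align*}
\end{proof}

For $f\in L^1(\dO)$ put
\[
\Theta_f(x)=\sup_{\eps>0}\ \max_\pm\ \liminf_{J\ni x,\ |J|\to0}\frac{|J\cap\{\pm(f-f(x))>\eps\}|}{|J|^3}.
\]

\begin{thm}\label{thm:const}
Suppose that $H>0$ a.e. If $\Theta_f<H^2/48$ a.e., then $\zeta\cdot(f-c)\in\cT(\Omega)$ for all $c\in\R$ and all Lipschitz $\zeta\ge0$. If $\Theta_f>H^2/48$ on a set of positive measure, then this fails for some $c$ and $\zeta$.
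\end{thm}

\begin{proof}
Let $\varphi$ be differentiable at $x$, and let $J\ni x$ have midpoint $z$. On $J$ we have $\varphi(y)-\varphi_J=H(x)(y-z)+o(|J|)$. Hence $D(J)=(H(x)^2/24+o(1))|J|^3$. If $TA$ has density zero at $x$, the left side of \eqref{key2} has the same expansion, and so
\[
|J\setminus E|\ge(H(x)^2/48+o(1))|J|^3 .
\]
By \eqref{cut}, $\Theta_{\zeta(f-c)}\le\Theta_f$. The first claim now follows as in Theorem \ref{thm:ex}.

For the second claim, after possibly changing the sign of $f$, there are rationals $c$, $\eta>0$ and a non-null set $K\subset\{f>c\}$ such that
\[
(1+\cos\mu(J))\,|J\cap\{f\le c\}|>D(J)
\]
for all arcs $J$ which meet $K$ and have $0<|J|\le\eta$. Let $\zeta$ be positive on a non-null part of $K$ and supported in an arc $I_0$ with $|I_0|\le\eta$ and $\mu(I_0)\le1$. By Lemma \ref{lem:arc}, the set $\{\zeta(f-c)>t\}$ has no solution for small $t>0$. Lemma \ref{lem:level} finishes the proof.
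\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Put $b=1-sp\in(0,1)$.

1. Suppose that \eqref{wiener} fails. Then $W$ is bounded on a set $K_0$ of positive measure. Choose $K\subset K_0$ of positive measure and a small $r_0$ such that $|K_0\cap I(x,r)|\ge r$ and $\mu(I(x,7r))\le1$ for $x\in K$ and $r\le r_0$. Let $\mathcal I$ be the family of dyadic arcs $I$ with $|I|\le r_0$ and $7I\cap K\ne\emptyset$. In each of them choose an arc $F_I$ of length $|I|\mu(7I)^2$. Since $|K_0\cap9I|\ge|I|$,
\[
\sum_{I\in\mathcal I}|F_I|^b\le C\sum_{I\in\mathcal I}\int_{K_0\cap9I}\int_{8|I|}^{16|I|}\frac{\mu(I(y,r))^{2b}}{r^{2-b}}\,dr\,dy\le C\int_{K_0}W<\infty .
\]
After decreasing $r_0$, the union $F$ of the arcs $F_I$ has $|F|<|K|$. Take a closed arc $I_0$ with $|I_0|\le r_0$ such that $E=I_0\setminus F$ meets $K$ in positive measure. We have $[\chi_J]_{W^{s,p}}^p\le C|J|^b$ for arcs, and this quantity is subadditive on unions. So $\chi_E\in W^{s,p}(\dO)$.

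Any arc $J\subset I_0$ which meets $K$ contains a dyadic arc $I$ with $|I|>|J|/4$. Then $J\subset7I$ and $I\in\mathcal I$, so $|J\setminus E|\ge\frac14|J|\mu(J)^2>D(J)$. By Lemmas \ref{lem:arc} and \ref{lem:level}, $\chi_E\notin\cT(\Omega)$.

2. Conversely, let $f\in W^{s,p}(\dO)$ and suppose that a minimiser of $\cF_f$ has trace different from $f$. We shall show that \eqref{wiener} fails. After changing signs, there are $t$, $\eps>0$ and a minimiser $A$ for $\{f>t\}$ such that $K_0=\{f>t+\eps\}\setminus TA$ has positive measure. Choose $K\subset K_0$ of positive measure and $r_0$ such that, for $x\in K$ and $r\le r_0$, the arc $J=I(x,2r)$ has $|J\setminus K_0|\le r/2$ and $\mu(J)\le1$.

Since $\varphi$ is monotone, $|\varphi-\varphi_J|\ge\frac12\mu(I(x,r))$ on one of the two components of $J\setminus I(x,r)$. So \eqref{key2} gives
\begin{equation}\label{two}
|J\cap\{f\le t\}|\ge\tfrac1{64}\,r\mu(I(x,r))^2,\qquad |J\cap\{f>t+\eps\}|\ge r .
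\end{equation}

3. For $\lambda\in2^{\mathbb Z}$ define
\[
g_\lambda(y)=\int_{\dO}\frac{|f(y)-f(z)|^p}{\lambda^{b/2}(\lambda+|y-z|)^{2-b/2}}\,dz .
\]
Summing the kernels gives $\sum_\lambda\lambda^b\int g_\lambda\le C[f]^p_{W^{s,p}}$. We claim that if both sets in \eqref{two} have measure at least $\lambda$, then $\mathcal E:=\int_Jg_\lambda\ge c\eps^p$.

Subdivide $J$ dyadically, down to arcs with length in $[\lambda,2\lambda)$. Each arc $Q$ which occurs satisfies $a(Q)\le4(\lambda/|Q|)^{b/2}\int_Qg_\lambda$. Let $f_0$ equal $f_Q$ on each of the shortest arcs. Then $|f_0-f_J|\le C\mathcal E^{1/p}$ and $\int_J|f-f_0|^p\le8\lambda\mathcal E$. So the mean of $f$ over any subset of $J$ of measure at least $\lambda$ is within $C\mathcal E^{1/p}$ of $f_J$. This proves the claim.

4. Let $r_k=8^{-k}$, where we only use $k$ with $r_k\le r_0$. Put
\[
\mu_k(x)=\mu(I(x,r_k)),\qquad W_k=r_k^{-1}(r_k\mu_k^2)^b .
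\]
Then $W(x)<\infty$ if and only if $\sum_kW_k(x)<\infty$. Fix $R$ with $R^{2b}\ge16$, and call $k$ \emph{good} for $x$ if $\mu_{k-1}(x)\le R\mu_k(x)$. For the other $k$ we have $W_k\le W_{k-1}/2$. So it suffices to bound the sum over good $k$. Let
\[
K_{\lambda,k}=\{x\in K:\ k\text{ is good for }x,\ \ 64\lambda<r_k\mu_k(x)^2\le128\lambda\}.
\]
By step 3 and Fubini's theorem,
\[
|K_{\lambda,k}|\le C\int g_\lambda(y)\,|K_{\lambda,k}\cap I(y,2r_k)|\,dy .
\]
Fix $y$ and $\lambda$. Suppose that $x\in K_{\lambda,k}\cap I(y,2r_k)$ and $x'\in K_{\lambda,k'}\cap I(y,2r_{k'})$ with $k'>k$. Then $I(x',r_{k'})\subset I(x,r_{k-1})$, so
\[
64\lambda<r_{k'}R^2\mu_k(x)^2\le128R^2\lambda\,8^{k-k'}.
\]
Thus only a bounded number of indices $k$ contribute, and $\sum_kr_k^{-1}|K_{\lambda,k}|\le C\int g_\lambda$. Finally,
\[
\int_K\sum_{k\text{ good}}W_k\le C\sum_\lambda\lambda^b\sum_kr_k^{-1}|K_{\lambda,k}|\le C[f]^p_{W^{s,p}}<\infty .
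\]
So $W<\infty$ a.e. on $K$, and \eqref{wiener} fails.
\end{proof}

\end{document}
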